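\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\oK}{\overline{K}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\spec}{\operatorname{Spec}}
\renewcommand{\setminus}{\smallsetminus}
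\newcommand{\step}[1]{\bigskip{\sc #1}\par\nobreak}

\begin{document}

\title{$\A^1$-connected varieties of arbitrary rank over large fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Zhu proved that over a large field, a proper separably $\A^1$-connected pair has a very free $\A^1$-curve through each rational point of its boundary, provided that the boundary is smooth, irreducible and separably rationally connected. We remove the last hypothesis in every characteristic, and extend the theorem to boundaries of any rank and to non-proper pairs. As applications, we prove a finiteness theorem for $\A^1$-equivalence over local fields, and a Weierstrass approximation theorem for real $\A^1$-connected varieties.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

On an open variety, $\A^1$-curves take over the role of rational curves, and the separably $\A^1$-connected varieties of Chen and Zhu \cite{CZ,A1} take over the role of separably rationally connected (SRC) varieties. An $\A^1$-curve meets the boundary of a compactification in one point, which we call its \emph{end}. Attaching a tooth to such a curve in the interior creates a second end, so the usual comb constructions are of limited use.

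This paper studies which rational points lie on very free $\A^1$-curves defined over the ground field. We first treat points of the boundary over large fields, and then points of the interior over local fields. The terminology is collected in Section \ref{ss:notations}.

\subsection{Over large fields}

Koll\'ar \cite[Theorem 1.4]{Kollar-local} showed that over a large field $K$, each rational point of a smooth proper SRC variety lies on a very free rational curve defined over $K$. Chen and Zhu \cite[Theorem 1.1]{rankone} obtained a logarithmic version: if $(X,D)$ is proper and separably $\A^1$-connected, and $D$ is smooth, irreducible and SRC, then each point of $D(K)$ is the end of a very free $\A^1$-curve over $K$. Their proof moves the end along rational curves in $D$. We show that no such curves are needed, and that the rank may be arbitrary.

\begin{thm}\label{thm:simple}
Let $K$ be a large field, and let $(X,D)$ be a proper, separably $\A^1$-connected pair over $K$.
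\begin{enumerate}
\item If $D$ is smooth and irreducible, then every $K$-point of $D$ is the end of a very free $\A^1$-curve defined over $K$.
\item More generally, if $D$ is split and has a unique center $Y$, then every $K$-point of $Y$ is the end of a very free $\A^1$-curve defined over $K$.
\end{enumerate}
\end{thm}

This is a consequence of the following statement, in which $X$ need not be proper and there is no condition on the geometry of the strata.

\begin{thm}\label{thm:main}
Let $K$ be a large field, $(X,D)$ a pair over $K$, and $S$ a stratum of $D$. Suppose that some very free $\A^1$-curve over $\oK$, with contact order $c$, ends in $S$.
\begin{enumerate}
\item Every $\oK$-point of the closure of $S$ is the end of a very free $\A^1$-curve over $\oK$.
\item Let $p\in X(K)$ lie in $S$. There is a very free $\A^1$-curve over $K$ which ends at $p$, and whose contact order is a multiple of $c$, if and only if $c$ is Galois invariant. In this case its jet at $\infty$ can be any prescribed $K$-morphism $\spec K[t]/(t^e)\to S$ centered at $p$.
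\end{enumerate}
\end{thm}

Thus the ends of geometric very free $\A^1$-curves form a closed union of strata $Z\subset D$. When $D$ is split, the ends of very free $\A^1$-curves over $K$ are exactly the $K$-points of $Z$. The examples in Section \ref{sec:examples} show that $Z$ can be as small as the center, that it can miss a center when there are several, and that splitness cannot be omitted. We do not give a numerical description of $Z$.

Since Theorem \ref{thm:main} holds for all large fields, it has a uniform version. This covers large finite fields, as the theorem of Koll\'ar and Szab\'o \cite{KS} does for rational curves.

\begin{corollary}\label{cor:uniform}
Let $\cX\to B$ be a smooth proper morphism to a noetherian scheme, and $\cD\subset\cX$ a relative divisor smooth over $B$. Assume that all geometric fibers are separably $\A^1$-connected pairs with connected boundary. Then there are integers $c,q_0>0$ with the following property. Let $K$ be large, or finite with at least $q_0$ elements. For any $b\in B(K)$, any $p\in\cD_b(K)$, and any nonzero $K$-rational normal vector $\lambda$ to $\cD_b$ at $p$, there is a very free $\A^1$-curve on $(\cX_b,\cD_b)$ over $K$ with end $p$, contact order $c$, and leading term $\lambda$.
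\end{corollary}

\subsection{Over local fields}

Koll\'ar deduced from his theorem that a smooth proper SRC variety over a local field has finitely many $R$-equivalence classes, all open, and that over $\RR$ they are the connected components \cite{Kollar-local}. We prove counterparts for $U=X\setminus D$. Let $U(K)^+$ be the set of points $f(w)$, where $f$ is an $\A^1$-curve over $K$ and $w\in K$. By \emph{$\A^1$-equivalence} we mean the equivalence relation on $U(K)^+$ generated by $f(w)\sim f(w')$.

\begin{thm}\label{thm:local}
Let $K$ be a local field, and $(X,D)$ a projective, separably $\A^1$-connected pair over $K$ with $D$ smooth and geometrically connected. Then $U(K)^+$ consists of finitely many $\A^1$-equivalence classes, each open in $U(K)$, and $U(K)\setminus U(K)^+$ is compact.
\end{thm}

For non-archimedean $K$ we do not know whether these classes are closed. Over $\RR$ there is a complete answer.

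\begin{thm}\label{thm:real}
Let $(X,D)$ be a quasi-projective pair over $\RR$ with $D$ split. Let $p\in D(\RR)$ be the end of a very free $\A^1$-curve over $\CC$, and let $C$ be a connected component of $U(\RR)$ whose closure contains $p$. Then any continuous path $\gamma:[0,1]\to C$ is a uniform limit of restrictions of real very free $\A^1$-curves ending at $p$. These curves can be chosen to agree with $\gamma$ on any given finite set.

In particular, if $(X,D)$ is projective and $\A^1$-connected, and $D$ is smooth and geometrically connected, then polynomial paths are dense among the paths in each noncompact component of $U(\RR)$. These components are exactly the $\A^1$-equivalence classes.
\end{thm}

The last assertion is false over general real closed fields, see Example \ref{ex:puiseux}.

\subsection{The method}

All the results come from one analytic construction, Proposition \ref{prop:glue}. Given a family $F_z$ of very free $\A^1$-curves over an annulus around $|z|=1$, the map $z\mapsto F_z(z^N)$ is close to $F_z(0)$ on one side of the circle, and close to $F_z(\infty)$ on the other. If these two maps extend over the two discs, a small correction produces a global $\A^1$-curve.

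The substitution $z^N$ is a classical device for holomorphic discs, see Forstneri\v c--Globevnik \cite{FG} and Poletsky \cite{Poletsky}. The correction is an elementary case of the gluing of sprays \cite{DF}. We use both over $K((\pi))$ as well as over $\CC$. The idea of gluing Galois conjugate curves and then invoking largeness is Koll\'ar's, and Lemma \ref{lem:galois} is a version of \cite[Proposition 2.2]{rankone} which keeps track of the leading term.

Runge theorems with projective rationally connected targets are due to Gournay \cite{Gournay}, to Du, Guo and Xie \cite{DGX}, and over $\RR$ to Wu \cite{Wu}. Their proofs insert many rational curves, which in our setting would create many ends. Complete very free curves with prescribed jets inside an open variety are studied in \cite{VF}. We do not use these results.

\subsection{Notations}\label{ss:notations}

A field $K$ is \emph{large} if each smooth $K$-curve with a $K$-point has infinitely many. Algebraically closed, local, and pseudo-algebraically closed fields are large. We use largeness through \cite[Proposition 1.1]{Pop}: over a large field $K$, a scheme locally of finite type with a $K((\pi))$-point has a $K$-point.

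A \emph{pair} $(X,D)$ over $K$ consists of a smooth, separated, geometrically connected variety $X$ of dimension $n$, and a divisor $D$ which has simple normal crossings over $\oK$. We write $U=X\setminus D$ and $T=T_X(-\log D)$. The geometric components $D_i$ of $D$ are defined over the separable closure and are permuted by the Galois group. We call $D$ \emph{split} if each $D_i$ is defined over $K$. For a nonempty set $I$ of indices, put
\[
D_I^\circ=\bigcap_{i\in I}D_i\setminus\bigcup_{i\notin I}D_i .
\]
A \emph{stratum} is a geometric connected component of some $D_I^\circ$, and a \emph{center} is a closed stratum. The \emph{rank} is the largest number of components through one point.

Let $w$ be the coordinate on $\A^1\subset\PP^1$. An \emph{$\A^1$-curve} is a morphism $f:\PP^1\to X$ with $f^{-1}(D)=\{\infty\}$ as a set. Its \emph{end} is $f(\infty)$, and its \emph{contact order} is the vector $c=(\operatorname{ord}_\infty f^*D_i)_i$. Jets at $\infty$ are taken in the coordinate $t=1/w$. When $D$ is smooth, the coefficient of $t^c$ defines a nonzero normal vector to $D$, the \emph{leading term} of $f$. The curve is \emph{very free} if $f^*T$ is ample. This property is preserved by precomposition with a nonconstant polynomial. A proper pair is \emph{separably $\A^1$-connected} if and only if it has a very free $\A^1$-curve over $\oK$ \cite[Section 1.4]{A1}, and the reader may take this as the definition.

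\section{Gluing along an annulus}\label{sec:glue}

\subsection{Curves ending in a chart}

Let $(X,D)$ be a pair over a field $k$, and let $p\in D(k)$. Assume that the components $D_1,\dots,D_r$ through $p$ are defined over $k$. A \emph{chart at $p$} is an open neighborhood $W$ of $p$ meeting no other component, together with an \'etale map $x=(x_1,\dots,x_n):W\to\A^n$ such that $x^{-1}(0)=\{p\}$ and $D_j\cap W=\{x_j=0\}$ for $j\le r$.

We write the contact order of an $\A^1$-curve $f$ ending in $W$ as $c=(c_1,\dots,c_n)$, with $c_j=0$ for $j>r$. Put $I=\{j: c_j>0\}$ and
\[
\ell(f)=\big(w^{c_j}\,x_j(f(w))\big|_{w=\infty}\big)_{j}\ \in\ \Lambda:=\Gm^r\times\A^{n-r}.
\]
Consider
\[
\cW=\{(q,t,u)\in W\times\A^1\times\Lambda \ :\ x_j(q)=t^{c_j}u_j \text{ for all } j\}.
\]
It is \'etale over $\A^1\times\Lambda$. Its open subset $t\ne0$ is $(W\cap U)\times\Gm$, and its fiber over $t=0$ is
\[
\cW_0=(W\cap D_I^\circ)\times\Gm^I .
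\]
Gluing $\cW$ to $U\times\A^1$ by $t=1/w$ gives a smooth morphism $\cX_c\to\PP^1$. Its sections are the $\A^1$-curves of contact order $c$ ending in $W$. Its relative tangent bundle is the pull-back of $T$, because $x_j\partial/\partial x_j=u_j\partial/\partial u_j$ for $j\le r$ and $x_j=u_j$ for $j>r$. This holds even when the characteristic divides $c_j$.

Let $M_c$ be the space of very free sections. It is locally closed in $\operatorname{Hom}(\PP^1,X)$, and is a scheme locally of finite type over $k$. (If $X$ is not quasi-projective, $\operatorname{Hom}(\PP^1,X)$ is a priori an algebraic space. Each quasi-compact open subspace maps by a monomorphism to a jet scheme of $X$ of high order, hence is a scheme.) We write $\ev_w$ for evaluation at $w$.

\begin{lemma}\label{lem:smooth}
The morphisms
\[
(\ev_0,\ev_\infty):M_c\to U\times\cW_0,\qquad (\ev_0,\ell):M_c\to U\times\Lambda,
\]
the morphism $(\ev_0,\ev_1):M_c\to U\times U$, and the universal section $M_c\times\PP^1\to\cX_c$ are smooth.
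\end{lemma}

\begin{proof}
Since $\cX_c\to\PP^1$ is smooth, the obstructions to lifting a section $f$ with prescribed values at $i$ distinct points lie in $H^1(f^*T\otimes\cO(-i))$. This group vanishes for $i\le2$. The map $\ell$ is $\ev_\infty$ followed by the \'etale map $\cW_0\to\Lambda$.
\end{proof}

Therefore $M_c$ is covered by affine open sets $M'$ having a map $y:M'\to\A^l$ such that $(\ev_0,\ell,y)$ is \'etale. We call such an $M'$ a \emph{patch}.

\subsection{Tubes}

For the rest of this section, $\KK$ is either $\CC$ or a complete discretely valued field containing $k$. Varieties are viewed as complex or Berkovich analytic spaces over $\KK$. We use two standard facts.
\begin{itemize}
\item (Inverse function theorem.) Suppose that an \'etale map of Hausdorff analytic spaces is injective on a compact set, and induces isomorphisms of completed residue fields at its points. Then it is an open immersion on a neighborhood of that set. For the local statement in the non-archimedean case, see \cite[Theorem 3.4.1]{Ber93}.
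\item (GAGA.) Analytic maps from $\PP^1$ to a separated variety are algebraic, and so are analytic sections of algebraic vector bundles on $\PP^1$. See \cite[Expos\'e XII]{SGA1} and \cite[Section 3.4]{Ber90}, applied to a compactification of the target.
\end{itemize}

Fix a monic polynomial $P\in\KK[z]$ of degree $d\ge1$. It defines compact subsets
\[
\Delta_-=\{|P|\le1\},\qquad \Gamma=\{|P|=1\},\qquad \Delta_+=\{|P|\ge1\}\cup\{\infty\}
\]
of $\PP^1$. ``Near'' a set will mean on an open neighborhood of it.

\begin{definition}
Let $\varphi$ be an analytic map to $U$ defined near $\Delta_-$. A \emph{tube} around $\varphi$ is an open immersion $(z,a)\mapsto(z,\Phi(z,a))$ into $\A^1\times U$, defined near $\Delta_-\times\{0\}\subset\A^1\times\A^n$, such that $\Phi(z,0)=\varphi(z)$.
\end{definition}

\begin{lemma}\label{lem:tube}
Let $R$ be a $k$-algebra which is a principal ideal domain. Suppose that $\varphi$ is induced by a point $\sigma\in U(R)$ and a $k$-homomorphism from $R$ to the ring of germs of analytic functions along $\Delta_-$. If $R$ is a field or $U$ is quasi-projective, then $\varphi$ has a tube.
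\end{lemma}

\begin{proof}
We claim that a neighborhood of $\sigma$ in $U_R$ has an \'etale map to $\A^n_R$ taking $\sigma$ to the zero section. This is clear when $R$ is a field. If $U\subset\PP^m$, a linear change of coordinates over $R$ moves $\sigma$ to the origin of $\A^m_R$. The module $\sigma^*\Omega_U$ is then a free quotient of $R^m$, and we take $n$ linear forms giving a basis of it.

This map involves finitely many elements of $R$. It therefore pulls back to an \'etale analytic map over a neighborhood of $\Delta_-$, which takes the graph of $\varphi$ isomorphically to the zero section. Its inverse near the zero section is a tube.
\end{proof}

\subsection{The gluing}

For $u\in\Lambda$ and small $b\in\A^n$, define $u*b\in\Lambda$ by
\[
(u*b)_j=u_j(1+b_j)\ \text{ for } j\le r,\qquad (u*b)_j=u_j+b_j\ \text{ for } j>r.
\]
Let $\Omega\subset W$ be an analytic neighborhood of $p$ which $x$ maps isomorphically onto an open polydisc of radius $\delta$ about the origin.

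\begin{proposition}\label{prop:glue}
Suppose that we are given the following analytic maps:
\begin{enumerate}
\item[(a)] $\varphi$, defined near $\Delta_-$ with values in $U$, together with a tube $\Phi$;
\item[(b)] $\psi$, defined near $\Delta_+\setminus\{\infty\}$ with values in $\Lambda$ and meromorphic at $\infty$, such that for $j\notin I$ we have $\psi_j(\infty)=0$ and $|\psi_j|<\delta$ on $\Delta_+$;
\item[(c)] $z\mapsto F_z$, defined near $\Gamma$ with values in a patch of $M_c$, such that
\[
F_z(0)=\varphi(z),\qquad \ell(F_z)=\psi(z),\qquad F_z(\infty)\in\Omega .
\]
\end{enumerate}
Let $e\ge1$, and let $\Sigma\subset\A^1_\KK$ be a finite subscheme contained in $\{|P|<1\}$. Then for all large $N$ there is a very free $\A^1$-curve $f_N$ over $\KK$ ending at $p$, such that $f_N|_\Sigma=\varphi|_\Sigma$ and
\begin{equation}\label{equ:outer}
x_j\circ f_N=P^{-Nc_j}\,(\psi*\beta)_j\qquad(1\le j\le n)
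\end{equation}
near $\infty$, where $\beta$ is analytic and vanishes at $\infty$ to order at least $e$.

If $\KK=\CC$, we can arrange that $f_N\to\varphi$ uniformly on a given compact subset of $\{|P|<1\}$. If moreover $k=\RR$ and all the data are invariant under conjugation, then $f_N$ is real.
\end{proposition}

\begin{proof}
We may assume that $\Sigma$ is nonempty. The proof has four steps.

\step{Step 1. Add parameters to the family.}

Pull back the \'etale map $(\ev_0,\ell,y)$ along
\[
(z,a,b)\mapsto\big(\Phi(z,a),\ \psi(z)*b,\ y(F_z)\big).
\]
The family $F$ is a section of this pull-back over $a=b=0$. By the inverse function theorem it extends uniquely to a family $F_{z,a,b}$, defined near $\Gamma\times\{0\}\subset\A^1\times\A^{2n}$, with
\[
F_{z,a,b}(0)=\Phi(z,a),\qquad \ell(F_{z,a,b})=\psi(z)*b,\qquad y(F_{z,a,b})=y(F_z).
\]
Put $G(z,a,b,w)=F_{z,a,b}(w)$. For $a,b,w$ small, $(z,G)$ lies in the image of the tube. For $a,b,w^{-1}$ small, $G$ lies in $\Omega$. In these two regions we can write, respectively,
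\begin{align}
G(z,a,b,w)&=\Phi\big(z,\ a+w\,g_-(z,a,b,w)\big),\label{equ:minus}\\
\big(w^{c_j}x_j(G(z,a,b,w))\big)_j&=\psi(z)*\big(b+w^{-1}g_+(z,a,b,w^{-1})\big).\label{equ:plus}
\end{align}
Here $g_\pm$ are analytic near $\Gamma\times\{0\}\subset\A^1\times\A^{2n+1}$, with values in $\A^n$.

For $0<\rho<1$ put
\[
J_-=[\rho^2,\rho],\qquad J=[\rho^2,\rho^{-2}],\qquad J_+=[\rho^{-1},\rho^{-2}].
\]
By compactness we can fix $\rho$ close to $1$ and $\varepsilon>0$ such that these maps are defined, and these identities hold, near the product of $\{|P|\in J\}$ with the closed polydisc of radius $\varepsilon$. We also require $\{|P|<\rho^2\}$ to contain $\Sigma$ and the given compact set.

\step{Step 2. Split functions on the overlaps.}

For an interval $J'=[\rho_1,\rho_2]$, let $\cB(J')$ be the Banach space of series $h=\sum_{i\in\ZZ}h_i(z)P^i$, with polynomials $h_i$ of degree less than $d$, such that
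\[
\|h\|=\sum_i|h_i|\max(\rho_1^i,\rho_2^i)<\infty .
\]
Here $|h_i|$ is the sum of the absolute values of the coefficients. A product of two polynomials of degree less than $d$ has the form $h_0+h_1P$, so $\cB(J')$ is an algebra with bounded multiplication. Its elements are analytic functions on $\{\rho_1<|P|<\rho_2\}$, bounded by a constant times their norm.

The sheaf $P_*\cO_{\A^1}$ is free with basis $1,z,\dots,z^{d-1}$. Expanding in this basis and applying the Cauchy estimates, we see that $g_\pm$ is a power series in its last $2n+1$ variables, with coefficients $g_{\pm,\nu}\in\cB(J_\pm)^n$ satisfying $\sum_\nu\|g_{\pm,\nu}\|\varepsilon^{|\nu|}<\infty$. Hence substitution into $g_\pm$, or into its partial derivatives in these variables, is a bounded Lipschitz map on a small ball about $0$ in $\cB(J_\pm)^{2n+1}$.

Define linear operators $\Pi_\pm:\cB(J_\pm)\to\cB(J)$ by
\[
\Pi_-h=\sum_{i<0}h_iP^i+R_\Sigma\Big(\sum_{i\ge0}h_iP^i\Big),\qquad
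\Pi_+h=\sum_{i>-e}h_iP^i ,
\]
where $R_\Sigma$ takes a function to the polynomial of degree less than $\deg\Sigma$ with the same restriction to $\Sigma$. The image of $P^i$ in $\cO(\Sigma)$ has norm $O(\rho^i)$ for $i\geq 0$, so comparing weights shows that both operators are bounded. Moreover:
\begin{itemize}
\item $h-\Pi_-h$ extends analytically to $\{|P|<\rho\}$, and vanishes on $\Sigma$;
\item $h-\Pi_+h$ extends analytically to $\{|P|>\rho^{-1}\}\cup\{\infty\}$, and vanishes at $\infty$ to order at least $de-(d-1)\ge e$.
\end{itemize}
Both extensions are bounded by a constant times $\|h\|$. For the second one, note that $z^i/P$ is bounded on $\Delta_+$ for $0\le i<d$.

\step{Step 3. Correct and glue.}

For $(a,b)$ in a fixed small closed ball about $0$ in $\cB(J)^{2n}$, put
\begin{align*}
H_-(a,b)&=P^{N}g_-(z,a,b,P^{N})\in\cB(J_-)^n,\\
H_+(a,b)&=P^{-N}g_+(z,a,b,P^{-N})\in\cB(J_+)^n .
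\end{align*}
Both $P^N\in\cB(J_-)$ and $P^{-N}\in\cB(J_+)$ have norm $\rho^N$. So for large $N$ the maps $H_\pm$ are defined, and their norms and Lipschitz constants are $O(\rho^N)$. By the contraction principle, the equations
\[
a=-\Pi_-H_-(a,b),\qquad b=-\Pi_+H_+(a,b)
\]
have a unique solution in the ball, and it has norm $O(\rho^N)$. For this solution set
\[
\alpha=a+H_-=(1-\Pi_-)H_-,\qquad \beta=b+H_+=(1-\Pi_+)H_+ .
\]
They extend as described in Step 2, and the extensions are $O(\rho^N)$. Define
\[
f_N(z)=
\begin{cases}
\Phi(z,\alpha(z)) & \text{if } |P|<\rho,\\[2pt]
G\big(z,a(z),b(z),P(z)^N\big) & \text{if } \rho^2<|P|<\rho^{-2},\\[2pt]
(x|_\Omega)^{-1}\Big(\big(P^{-Nc_j}(\psi*\beta)_j\big)_j\Big) & \text{if } |P|>\rho^{-1}\text{ or } z=\infty.
\end{cases}
\]
The last line makes sense for large $N$. Indeed, for $j\in I$ the function $\psi_j$ is bounded on $\Delta_+$ by a constant times a power of $|P|$, so the $j$-th entry tends to $0$ uniformly. For $j\notin I$ we have $\max_{\Delta_+}|\psi_j|<\delta$, and $\beta$ is small.

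By \eqref{equ:minus} and \eqref{equ:plus}, the three formulas agree on the overlaps. By GAGA they define a morphism $f_N:\PP^1\to X$. Each formula sends finite $z$ into $U$. For large $N$ all entries in the last one vanish at $\infty$. Thus $f_N$ is an $\A^1$-curve ending at $p$, and it satisfies \eqref{equ:outer}. The interpolation and the convergence follow from $\alpha|_\Sigma=0$ and $\alpha=O(\rho^N)$. In the real case, the uniqueness in Step 1 and the uniqueness of $(a,b)$ show that $f_N$ commutes with conjugation.

\step{Step 4. Positivity of the log tangent bundle.}

Let $L_\pm$ be the derivative of $H_\pm$ at the solution $(a,b)$. Its norm is $O(\rho^N)$. For $N$ large and any constants $\xi,\eta\in\KK^n$, we can therefore solve
\[
\dot a=\xi-\Pi_-L_-(\dot a,\dot b),\qquad \dot b=\eta-\Pi_+L_+(\dot a,\dot b)
\]
in $\cB(J)^{2n}$. As before, $\dot\alpha=\dot a+L_-(\dot a,\dot b)$ and $\dot\beta=\dot b+L_+(\dot a,\dot b)$ extend to the inner and outer regions. Now $\dot\alpha|_\Sigma=\xi$ and $\dot\beta(\infty)=\eta$. On the three regions, consider the following sections of $f_N^*T$:
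\[
\partial_a\Phi\cdot\dot\alpha,\qquad
\partial_aG\cdot\dot a+\partial_bG\cdot\dot b,\qquad
\sum_{j\le r}\frac{\dot\beta_j}{1+\beta_j}\,x_j\frac{\partial}{\partial x_j}+\sum_{j>r}\dot\beta_j\frac{\partial}{\partial x_j}.
\]
Differentiating \eqref{equ:minus} and \eqref{equ:plus} in $(a,b)$ shows that they agree on the overlaps. The resulting global section has coordinates $\eta$ at $\infty$, and has value $\partial_a\Phi(z_0,0)\,\xi$ at a geometric point $z_0$ of $\Sigma$. Since $\partial_a\Phi$ is invertible, over the algebraic closure $H^0(f_N^*T)$ surjects onto the sum of the fibers at $z_0$ and $\infty$. Hence every line bundle summand of $f_N^*T$ has positive degree.
\end{proof}

\section{Curves through the boundary}\label{sec:boundary}

We apply Proposition \ref{prop:glue} with $\KK=k((\pi))$. The isomorphism $\widehat\cO_{X,p}\cong k[[x_1,\dots,x_n]]$ gives a section of $x$ over the open unit polydisc. We take $\Omega$ to be its image, so that $\delta=1$. In the next two lemmas $k$ is any field, and a chart at $p$ is fixed.

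The first lemma replaces a family of very free curves, however badly it degenerates, by one very free curve through the limit of its ends.

\begin{lemma}\label{lem:arc}
Let $g:\A^1\to U$ be a $k$-morphism. Assume that $g$ is constant or that $X$ is quasi-projective. Let $F\in M_c(k((t)))$ satisfy $F(0)=g(1/t)$, and suppose that $F(\infty)$ extends to a $k[[t]]$-point of $X$ centered at $p$. Let $e\ge1$, and let $\Sigma\subset\A^1_k$ be a finite subscheme. Then for all large $N$ there is a very free $\A^1$-curve $f$ over $k((\pi))$ ending at $p$, such that $f|_\Sigma=g|_\Sigma$ and
\begin{equation}\label{equ:arc}
x_j(f(1/t))=(t/\pi)^{Nc_j}\,(\ell(F)*\beta)_j,\qquad \beta\equiv0 \pmod{t^e}.
\end{equation}
\end{lemma}

\begin{proof}
Take $P=z$. The substitution $t=\pi/z$ is a ring homomorphism from $k((t))$ to the analytic functions on $|\pi|<|z|<\infty$ which are meromorphic at $\infty$. It turns $F$ into an analytic family $F_z$ in a single patch, and $\ell(F)$ into a map $\psi$ with values in $\Lambda$. The assumption on $F(\infty)$ gives $F_z(\infty)\in\Omega$. For $j\notin I$ it gives $\ell_j(F)=x_j(F(\infty))\in t\,k[[t]]$, so that $\psi_j(\infty)=0$ and $|\psi_j|\le|\pi|$ on $\Delta_+$.

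The map $\varphi(z)=g(z/\pi)$ has a tube by Lemma \ref{lem:tube}, with $R=k$ or $R=k[w]$. Apply Proposition \ref{prop:glue} to the subscheme $\pi\Sigma\subset\{|z|<1\}$, and put $f(w)=f_N(\pi w)$.
\end{proof}

\begin{lemma}\label{lem:galois}
Let $\lambda\in(k^\times)^r\times\{0\}$. Suppose that a very free $\A^1$-curve over $\overline k$ has end $p$, contact order $c$, and $\ell=\lambda$. Then some very free $\A^1$-curve over $k((\pi))$ has end $p$, contact order a multiple of $c$, and $\ell=\lambda$.
\end{lemma}

\begin{proof}
Here $I=\{1,\dots,r\}$, so all members of $\ell^{-1}(\lambda)\subset M_c$ end at $p$. This scheme is smooth and nonempty. It therefore has a point $f_0$ over a finite separable field extension $L=k[s]/(Q)$, with $Q$ monic of degree $d$. Put $s=\pi z$ and
\[
P(z)=\pi^{-d}Q(\pi z),
\]
which is again monic. By Hensel's lemma, the $Q$-adic completion of $k[s]$ contains $L$. The elements of this completion are series $\sum_{i\ge0}h_i(s)Q^i$ with $h_i\in k[s]$ of degree less than $d$. They converge on $\{|Q|<1\}=\{|P|<|\pi|^{-d}\}$, which is a neighborhood of $\Delta_-$.

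Thus $f_0$ and $f_0(0)$ define analytic maps $F$ and $\varphi$ near $\Delta_-$, and $\varphi$ has a tube by Lemma \ref{lem:tube} with $R=L$. Apply Proposition \ref{prop:glue} with the constant map $\psi=\lambda$. By \eqref{equ:outer}, the curve $f_N$ has contact order $Ndc$, and $\ell(f_N)=\lambda$.
\end{proof}

\begin{lemma}\label{lem:geometric}
Let $k$ be algebraically closed, and suppose that a very free $\A^1$-curve of contact order $c$ ends in the stratum $S$. Let $p$ be a $k$-point of the closure $\overline S$, and fix a chart at $p$.
\begin{enumerate}
\item The point $p$ is the end of a very free $\A^1$-curve $f$ over $k$.
\item If $p\in S$ and $\lambda\in(k^\times)^r\times\{0\}$, then $f$ can be chosen with contact order a multiple of $c$ and with $\ell(f)=\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:smooth} in a chart at the end of the given curve. It shows that the ends of very free curves of contact order $c$ contain a dense open subset of $S$. So one of these curves, say $f_1$, ends in $S\cap W$. Let $H$ be an irreducible affine neighborhood of $f_1$ in the fiber of $\ev_0:M_c\to U$. By Lemma \ref{lem:smooth}, the morphism
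\[
\ev_\infty:H\to(S\cap W)\times\Gm^I
\]
is dominant, and so is the induced morphism $H\to\overline S$.

Given a dominant morphism $H\to V$ of varieties and $v\in V(k)$, there is a $k((t))$-point of $H$ whose image extends to a $k[[t]]$-point centered at $v$. To see this, compactify $H$ over $V$. Choose an irreducible curve which meets $H$ and passes through a point above $v$, and complete its normalization there.

For (1), take such a point $F$ for $V=\overline S$ and $v=p$. Lemma \ref{lem:arc}, with the constant map $g=f_1(0)$, gives a very free curve $f$ over $k((\pi))$ ending at $p$.

For (2), we have $I=\{1,\dots,r\}$. Take instead $V=(S\cap W)\times\Gm^r$ and $v=(p,\lambda_1,\dots,\lambda_r)$. Then $\ell(F)$ is a $k[[t]]$-point of $\Lambda$ centered at $\lambda$. By \eqref{equ:arc}, the curve $w\mapsto f(w/\pi)$ has contact order $Nc$ and $\ell=\lambda$.

In both cases the required conditions define a $k$-scheme locally of finite type with a $k((\pi))$-point, hence with a $k$-point.
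\end{proof}

Combining Lemma \ref{lem:geometric}(2), Lemma \ref{lem:galois} and largeness, we obtain the following.

\begin{proposition}\label{prop:leading}
In the situation of Theorem \ref{thm:main}, let $p\in X(K)$ lie in $S$, and assume that the components of $D$ through $p$ are defined over $K$. Fix a chart at $p$. Then for every $\lambda\in(K^\times)^r\times\{0\}$, there is a very free $\A^1$-curve $f$ over $K$ with end $p$, contact order a multiple of $c$, and $\ell(f)=\lambda$. \qed
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is Lemma \ref{lem:geometric}(1). In (2), the contact order of a curve defined over $K$ is Galois invariant, so the condition is necessary. Conversely, assume that $c$ is invariant. Note that $S$ is defined over $K$, since it contains $p$. Let $\gamma$ be the prescribed jet.

\step{Step 1. The components through $p$ are defined over $K$.}

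Represent $x_j\circ\gamma$ by a polynomial $\gamma_j\in tK[t]$ for $j>r$. By Proposition \ref{prop:leading}, there are a multiple $c'$ of $c$ and a curve $f_0\in M_{c'}(K)$ ending at $p$, with $\ell(f_0)=(1,\dots,1,0,\dots,0)$. By Lemma \ref{lem:smooth} it lifts to $F\in M_{c'}(K[[t]])$ with
\[
F(0)=f_0(0),\qquad \ell(F)=(1,\dots,1,\gamma_{r+1},\dots,\gamma_n).
\]
Apply Lemma \ref{lem:arc} with $g$ constant and $N\ge e$. By \eqref{equ:arc}, the resulting curve has contact order $Nc'$, and its jet at $\infty$ is $\gamma$. These conditions are defined over $K$, so largeness gives such a curve over $K$.

\step{Step 2. Reduction to rank one.}

Let $I$ be the support of $c$. By Step 1 we may assume $|I|\ge2$. After removing a closed subset of $D$ from $X$, we may assume that $D=\bigcup_{i\in I}D_i$ and $S=\bigcap_{i\in I}D_i$. Write $c=bc_0$ with $c_0$ primitive, and let $m=\prod_{i\in I}c_i$. The ideal
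\[
\sum_{i\in I}\cO_X\big(-(m/c_i)D_i\big)
\]
is Galois invariant, hence defined over $K$. Let $X'$ be its normalized blow-up with the strict transform of $D$ removed, and let $E\subset X'$ be the reduced exceptional divisor.

\'Etale locally on $X$, the morphism $X'\to X$ is the toric morphism given by the inclusion of the ray through $c_0$ into the orthant $\RR_{\ge0}^I$, multiplied by an affine space. Hence $X'$ and $E$ are smooth, $X'\setminus E=U$, and the log tangent bundle of $(X',E)$ is the pull-back of $T$. The $\A^1$-curves of contact order $b'$ on $X'$ are the same as those of contact order $b'c_0$ on $X$.

Furthermore, $E$ is the quotient of $\prod_{i\in I}(N_{D_i/X}|_S\setminus0)$ by $\Gm$, acting with weights $c_0$. So $E$ is geometrically connected and smooth over $S$. The fiber of this product over $p$ is a nonempty open subset of the $K$-vector space $N_{S/X}|_p$. As $K$ is infinite, $p$ lifts to $E(K)$, and then $\gamma$ lifts to $E$. We conclude by applying Step 1 to $(X',E)$.
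\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
A smooth irreducible $K$-variety with a $K$-point is geometrically irreducible, so it suffices to prove (2). Some very free $\A^1$-curve over $\oK$ ends in a stratum $S$. The closure of $S$ contains a center, which must be $Y$. By Theorem \ref{thm:main}(1), some very free $\A^1$-curve ends in $Y$. Its contact order is Galois invariant because $D$ is split. Now apply Theorem \ref{thm:main}(2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:uniform}]
Suppose that the statement is false. For each $i$, choose a counterexample $(K_i,b_i,p_i,\lambda_i)$ with $c=i!$ and $q_0=i$. Let $K^*$ be the ultraproduct of the $K_i$ along a nonprincipal ultrafilter, to which ``almost all'' will refer.

The field $K^*$ is large. Indeed, largeness is expressed by first-order axioms on plane curves with a smooth rational point, which settles the case where almost all $K_i$ are large. Otherwise almost all $K_i$ are finite, and $K^*$ is pseudo-algebraically closed by the Lang--Weil estimates.

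The normal bundle of $\cD$ with its zero section removed is quasi-compact, so the data $(b_i,p_i,\lambda_i)$ define a $K^*$-point of it. Proposition \ref{prop:leading} realizes this point by a very free curve over $K^*$, of some contact order $c$. This curve, with its stated properties, spreads out to an affine scheme of finite presentation over $B$. It therefore gives a very free curve over $K_i$ with end $p_i$, contact order $c$ and leading term $\lambda_i$ for almost all $i$. For $i\ge c$, precomposing with $w\mapsto w^{i!/c}$ gives a contradiction.
\end{proof}

\section{Curves through the interior}\label{sec:interior}

We first show that an arbitrary $\A^1$-curve can be exchanged for a very free one.

\begin{proposition}\label{prop:free}
Let $K$ be large, and let $(X,D)$ be a projective, separably $\A^1$-connected pair with $D$ smooth and geometrically connected. For any $\A^1$-curve $g$ over $K$ and any finite subscheme $\Sigma\subset\A^1_K$, there is a very free $\A^1$-curve over $K$ which has the same end as $g$ and agrees with $g$ on $\Sigma$.
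\end{proposition}

\begin{proof}
Fix a chart at $p=g(\infty)$. Proposition \ref{prop:leading} gives a very free curve $f_0$ over $K$ ending at $p$, with $\ell(f_0)=\ell(g)$. Precompose $g$ with a monic polynomial which is the identity on $\Sigma$, and whose degree is a positive multiple of the contact order of $f_0$. After precomposing $f_0$ with a power of $w$, the two curves have the same contact order $c$. They are then sections of $\cX_c$ with the same value at $\infty$.

The completion of $g$ at $\infty$ is a $K[[t]]$-point of $\cX_c$. Since $M_c\times\PP^1\to\cX_c$ is smooth, there is a lift $F'\in M_c(K[[t]])$ of $f_0$ with $F'(1/t)=g(1/t)$. The curve $F(w)=F'(w+1/t)$ over $K((t))$ satisfies $F(0)=g(1/t)$ and $F(\infty)=F'(\infty)$. Lemma \ref{lem:arc} and largeness give the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Recall that smooth morphisms are open on $K$-points. By Proposition \ref{prop:free}, each point of $U(K)^+$ is $f(0)$ for a very free curve $f$ over $K$. Since $(\ev_0,\ev_1)$ is smooth, every point near $f(0)$ is joined to $f(1)$ by an $\A^1$-curve over $K$. Hence each class is open.

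Next fix $p\in D(K)$ and a chart at $p$. Let $c$ be given by Corollary \ref{cor:uniform} for $B=\spec K$. Choose a compact set $\Xi\subset K^\times$ such that every element of $K^\times$ has the form $t^cu_1$ with $u_1\in\Xi$. A sufficiently wide closed annulus will do.

For each $\lambda\in\Xi$ there is a curve $f_\lambda\in M_c(K)$ with $\ell(f_\lambda)=(\lambda,0,\dots,0)$. Let $O_\lambda\subset M_c(K)$ be the open set of curves $f$ with $f(0)$ equivalent to $f_\lambda(0)$. The image of $O_\lambda\times\PP^1(K)$ in $\cX_c(K)$ is open. It contains the point $(p,0,(\lambda,0,\dots,0))$ of $\cW$, and its points with $t\ne0$ map into one class. By the compactness of $\Xi$, there is an $\varepsilon>0$ such that finitely many classes contain all points near $p$ with coordinates
\[
(t^cu_1,u_2,\dots,u_n),\qquad u_1\in\Xi,\quad 0<|t|<\varepsilon,\quad |u_2|,\dots,|u_n|<\varepsilon .
\]
Every point of $U(K)$ sufficiently close to $p$ has this form.

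Since $D(K)$ is compact, it has an open neighborhood $O\subset X(K)$ such that $O\cap U(K)$ is covered by finitely many classes. Every $\A^1$-curve over $K$ has $f(w)\in O$ for large $w\in K$, so there are no other classes. Finally, $U(K)\setminus U(K)^+$ is closed in the compact set $X(K)\setminus O$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
We use Proposition \ref{prop:glue} with $k=\RR$, $\KK=\CC$ and $P=z$. Let $A\subset[0,1]$ be the given finite set, and fix a real chart at $p$.

\step{Step 1. A real family of curves meeting $C$.}

Near $p$, the set $U(\RR)$ is a union of $2^r$ orthants, and $C$ contains one of them. Choose $\lambda\in\{\pm1\}^r\times\{0\}$ with the corresponding signs. Proposition \ref{prop:leading} gives a real very free curve $f_0$ ending at $p$, with $\ell(f_0)=\lambda$. For $w\gg0$ the point $f_0(w)$ lies in this orthant, so $f_0(\RR)\subset C$.

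Choose a real patch containing $f_0$, and let $V$ be the fiber of $(\ell,y)$ through $f_0$. All members of $V$ end at $p$, and $\ev_0:V\to U$ is \'etale. Over a dense Zariski open set $U^0\subset U$ it is finite, of some degree $d_0\ge1$. Since it is open on real points, there is a $v\in V(\RR)$ with $v(0)\in C\cap U^0$.

\step{Step 2. A disc containing the path.}

Extend $\gamma$ to a path $[0,2]\to C$ with $\gamma(2)=v(0)$. After a small perturbation fixing the values on $A\cup\{2\}$, we may assume that $\gamma$ is real analytic. For this, embed $C$ analytically in a Euclidean space, approximate by polynomials with interpolation, and apply an analytic retraction onto $C$.

Now $\gamma$ extends to a holomorphic map from a connected neighborhood of $[0,2]$ in $\CC$ to $U(\CC)$, commuting with conjugation. The preimage of $U\setminus U^0$ is closed and discrete, because $\gamma(2)\in U^0$. In this neighborhood choose a thin filled ellipse, symmetric about $\RR$, with $[0,2)$ in its interior and $2$ on its boundary. After a small dilation centered at $2$, its boundary is mapped into $U^0$.

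Let $\kappa$ be the Riemann map from the unit disc to the ellipse, with $\kappa(0)=0$ and $\kappa'(0)>0$. It commutes with conjugation, extends holomorphically across the circle, and maps $[0,1]$ homeomorphically onto $[0,2]$. With $m=d_0!$, put
\[
\varphi(z)=\gamma(\kappa(z^m)),\qquad \tau(s)=\kappa^{-1}(s)^{1/m}\quad(0\le s\le1).
\]
Then $\tau:[0,1]\to[0,1)$ is continuous, and $\varphi\circ\tau=\gamma$ on $[0,1]$.

\step{Step 3. Gluing.}

The map $\varphi$ sends a thin annulus around the unit circle into $U^0$. The monodromy of $V$ over this annulus is the $m$-th power of a permutation of $d_0$ letters, hence is trivial. So $\varphi$ lifts on the annulus to a holomorphic map $F$ to $V$, with value $v$ at $z=1$. By the uniqueness of lifts, $F$ commutes with conjugation.

Let $R$ be the ring of holomorphic germs along the closed unit disc which commute with conjugation. Each nonzero element is a real polynomial times a unit. Thus $R$ is a principal ideal domain whose maximal ideals come from points of the disc. Clearing denominators in projective coordinates shows that $\varphi$ is an $R$-point of $U$. The construction of Lemma \ref{lem:tube} then gives a tube commuting with conjugation.

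Apply Proposition \ref{prop:glue} with $\psi=\lambda$ and $\Sigma=\tau(A)$. We obtain real very free curves $f_N$ ending at $p$, which agree with $\varphi$ on $\tau(A)$ and converge to it uniformly near $\tau([0,1])$. Let $q$ be a nonconstant real polynomial close to $\tau$ on $[0,1]$ and equal to it on $A$. The curves $f_N\circ q$ give the required approximation.

For the last assertions, $X(\RR)$ is compact, so every noncompact component has a point of $D(\RR)$ in its closure. That point is the end of a very free curve by Theorem \ref{thm:simple}. Thus any two points of the component lie on one real $\A^1$-curve. Conversely, for any real $\A^1$-curve $f$ the set $f(\RR)$ is connected, and is not contained in a compact subset of $U(\RR)$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
The center need not be SRC. Let $X$ be the blow-up of $\PP^3$ along a smooth curve of positive genus, and let $D$ be the exceptional divisor. Let $f$ be the strict transform of a smooth conic meeting the curve in one reduced point. Then $f^*T$ contains the ample subsheaf $f^*T_{\PP^3}\otimes\cO(-1)$ of the same rank, so $f$ is very free. But $D$ is not rationally connected.
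\end{example}

\begin{example}
Theorem \ref{thm:simple}(2) does not extend to other points of $D$. For $U=\A^2\subset\PP^1\times\PP^1$, both coordinates of a very free $\A^1$-curve are nonconstant, so its end is the center $(\infty,\infty)$.

The uniqueness of the center is also needed. Let $U$ be the real surface $x^2+y^2+z^2=1$ with one real point removed. It is $\A^1$-connected. It has a compactification whose boundary is the disjoint union of a conic and an exceptional curve, and the latter has real points. Yet $U$ has no real $\A^1$-curve, since a bounded real polynomial is constant.
\end{example}

\begin{example}\label{ex:nonsplit}
When $D$ is not split, a real point can be the end of a very free $\A^1$-curve over $\CC$ and of none over $\RR$.

Let $Q^+$ and $Q^-$ be the two small resolutions of the projective cone over $\PP^1_\RR\times\PP^1_\RR$. They have homogeneous coordinates $x,y$ of degree $(1,0)$, $u_0,u_1$ of degree $(0,1)$, and $h$ of degree $(1,1)$. The exceptional curves are $Y=\{x=y=0\}\subset Q^+$ and $Y^-=\{u_0=u_1=0\}\subset Q^-$, and $h\neq0$ on both. Consider the rational function
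\[
\theta=\frac{x^2h+x^3u_0+y^3u_1}{(x^2+y^2)h}.
\]
Near $Y^-$ it is a morphism to $\PP^1$. Near $Y$ its poles are the conjugate divisors $E_\pm=\{x=\pm\sqrt{-1}\,y\}$, which meet transversally along $Y$. On $E_\pm$ the numerator is $x^2$ times a unit near $Y$. So $Y$ is a connected component of the indeterminacy locus.

By real blow-ups away from $Y$ and $Y^-$, resolve the remaining indeterminacy and make the polar divisor normal crossing. This gives smooth projective threefolds $X\supset Y$ and $X^-\supset Y^-$ with $X\setminus Y=X^-\setminus Y^-$. Let $D\subset X$ be the reduced polar divisor of $\theta$.

The morphism $\theta:X^-\to\PP^1$ has rational generic fiber, since one can solve for $u_1$. The divisor $E_+$ has multiplicity one in the fiber over $\infty$. By weak approximation for rational varieties, some complex section meets $E_+$. Attaching very free curves in general fibers and smoothing \cite{KMM,HT06}, we may assume that its normal bundle is ample. A general deformation then avoids the curve $Y^-$, and is an $\A^1$-curve $f$ on $(X,D)$ ending in the open stratum of $E_+$. It is very free, because $f^*T$ is an extension of $\cO(1)$ by the normal bundle. By Theorem \ref{thm:main}(1), every point of $Y\cong\PP^1_\RR$ is the end of a complex very free curve.

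A real $\A^1$-curve ending on $Y$ has equal contact orders $(b,b)$ along $E_\pm$. Along any complex $\A^1$-curve with these contact orders, $x$ and $y$ vanish at $\infty$ to order at least $b$, and $x^2+y^2$ vanishes to order exactly $2b$. So $\theta$ has no pole on the curve, and is constant there. Such a curve cannot be very free, since by Lemma \ref{lem:smooth} its deformations would join two general points.
\end{example}

\begin{example}\label{ex:puiseux}
Theorem \ref{thm:real} depends on the archimedean property. Let $K$ be the real closed field of real Puiseux series in $\pi$, and define $U\subset\A^4_K$ by
\[
x_1(x_1^2+x_2^2+x_3^2+x_4^2-1)=\pi\,(x_1^3+x_2^3+x_3^3+x_4^3+2).
\]
Its closure is a smooth cubic threefold, and its boundary is a smooth cubic surface. In characteristic zero, the complement of a smooth, ample, rationally connected divisor of dimension at least two is $\A^1$-connected \cite[Theorem 1.5]{A1}. Let $\xi\in U(K)$ be the point on the $x_1$-axis which reduces to $(1,0,0,0)$.

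The semialgebraic component of $\xi$ is unbounded. By the transfer principle, it is enough to check this for small real $\pi>0$. Work in the plane $x_3=x_4=0$. For $\pi=0$, follow the unit circle from $(1,0)$ to $(0,1)$, and then the half-line $x_1=0$, $x_2\ge1$ to infinity. The only singular point of the projective curve on this path is $(0,1)$. There the equation reads $x_1v=\pi$, where $v=(x_1^2+x_2^2-1)/(x_1^3+x_2^3+2)$, and the path consists of the two positive half-axes. So the path persists for small $\pi>0$.

Nevertheless $\xi\notin U(K)^+$. Suppose that $f(0)=\xi$ for an $\A^1$-curve $f$ over $K$. Since the value group is divisible, we can rescale $w$ so that $f$ has integral coefficients and nonconstant reduction. The coordinate $x_1$ does not vanish identically on the reduction. The reduction is therefore a nonconstant real polynomial curve on the unit sphere, which is impossible.
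\end{example}

\end{document}
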